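\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\begin{document}

\title[Rate of convergence of the continuity method]{The rate of convergence of the continuity method on minimal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold with semi-ample canonical bundle and intermediate Kodaira dimension, the Gromov-Hausdorff distance from the solution of the La Nave-Tian continuity method at time $t$ to the canonical model is shown to lie between $ct^{-1/2}$ and $Ct^{-1/2}(\log t)^2$. On a minimal elliptic surface of Kodaira dimension one, its exact order is $t^{-1/2}$ if the surface is isotrivial and $(\log t/t)^{1/2}$ otherwise.
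\end{abstract}

\maketitle

\section{Introduction}
The continuity method of La Nave and Tian \cite{LT} (see also Rubinstein \cite{Ru}) is an elliptic counterpart of the K\"ahler-Ricci flow. Y.~Zhang and Z.~Zhang \cite{ZZ} proved that it collapses a minimal elliptic surface of Kodaira dimension one to its base curve in the Gromov-Hausdorff sense. This paper studies how fast the collapse takes place, in every dimension.

Let $X$ be a compact K\"ahler manifold of dimension $n$ with $K_X$ semi-ample, and let $f:X\to Y\subset\mathbb P^{N_0}$ be its Iitaka fibration. Put $m=\dim Y$ and $k=n-m$, and assume $0<m<n$. Let $Y^\circ$ be the set of smooth points of $Y$ over which $f$ is a submersion, $X^\circ=f^{-1}(Y^\circ)$ and $X_y=f^{-1}(y)$. Song and Tian \cite{ST06,ST12} constructed a generalized K\"ahler-Einstein metric $\chi_\infty$ on $Y^\circ$, with
\[
Ric(\chi_\infty)=-\chi_\infty+\omega_{WP},
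\]
where $\omega_{WP}$ is the Weil-Petersson form. Its metric completion is homeomorphic to $Y$ \cite{Sz}, and we denote it by $(Y,d_\infty)$.

Given any K\"ahler metric $\omega_0$ on $X$, the equation
\begin{equation}\label{cm}
(1+t)\omega(t)=\omega_0-tRic(\omega(t))
\end{equation}
has a unique solution for all $t\ge0$ \cite{LT}. Write $D(t)=d_{GH}\big((X,\omega(t)),(Y,d_\infty)\big)$.

\begin{thm}\label{main}
There is a constant $C$ such that the following hold for all large $t$.
\begin{itemize}
\item[(1)] $\frac{1+t}{t}\omega(t)=f^*\chi_\infty+t^{-1}\omega_0+\sqrt{-1}\partial\bar\partial\psi$ with $\sup_X|\psi|\le Ct^{-1}(\log t)^2$.
\item[(2)] For all $x,x'\in X$, including the points of singular fibers,
\[
|d_{\omega(t)}(x,x')-d_\infty(f(x),f(x'))|\le Ct^{-1/2}(\log t)^2 .
\]
\item[(3)] $C^{-1}t^{-1/2}\le D(t)\le Ct^{-1/2}(\log t)^2$.
\end{itemize}
\end{thm}

Thus $\log D(t)/\log t\to-\frac12$, whatever the singularities of $f$ and $Y$. Over a curve we also find the optimal power of the logarithm.

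\begin{thm}\label{main2}
Assume $m=1$.
\begin{itemize}
\item[(1)] The upper bounds in parts (2) and (3) of Theorem \ref{main} hold with $C(\log t/t)^{1/2}$ on the right.
\item[(2)] If $X$ is a surface, then as $t\to\infty$
\[
D(t)\asymp\begin{cases}t^{-1/2}&\text{if all smooth fibers are isomorphic,}\\ (\log t/t)^{1/2}&\text{otherwise.}\end{cases}
\]
\end{itemize}
\end{thm}

Here is how these statements relate to earlier work. If $m=0$, then $X$ is Calabi-Yau and shrinks to a point. If $m=n$, Gromov-Hausdorff convergence is due to La Nave, Tian and Zhang \cite{LTZ}.

If $0<m<n$, convergence was proved for surfaces in \cite{ZZ} and for $m=1$ in \cite{Zh}. In general, Fu, Guo and Song \cite{FGS} bounded the diameter, and Song, Tian and Zhang \cite{STZ} identified the limit with the completion of $(Y^\circ,\chi_\infty)$. Sz\'ekelyhidi \cite{Sz} then showed that this completion is homeomorphic to $Y$. Lee, Tosatti and Zhang \cite{LeTZ} proved convergence of the K\"ahler-Ricci flow to the same space. All these convergence theorems are qualitative, and we know of no earlier rate in the presence of singular fibers. For Ricci-flat metrics on elliptic K3 surfaces, the geometry near singular fibers is described by gluing in \cite{GW,CVZ}. We use no gluing and no local models.

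The proof has two main steps. The first is a logarithmic estimate for the Ricci-flat fibers over an arbitrary base (Lemma \ref{CY}). It extends the diameter upper bound of Li and Tosatti \cite{LiT} for polarized families over a disc, and it leads to part (1) of Theorem \ref{main}. The second (Proposition \ref{key}) says that under a Ricci lower bound, a change of size $\delta$ in the potential increases distances by at most $C\sqrt\delta\log(1/\delta)$ in an averaged sense, even under collapse. A qualitative one-sided stability theorem, in a fixed class and for nearby volume forms, was proved by Guo, Song and Sturm \cite{GSS} with the segment inequality. We use instead Schr\"odinger's entropic interpolation and its Bochner formula; see \cite{Le,GT}. For $m\ge2$ we do not determine the power of the logarithm (Remark \ref{last}).

Section \ref{s2} proves part (1) of Theorem \ref{main}, Section \ref{s3} proves parts (2) and (3), and Section \ref{s4} proves Theorem \ref{main2}.

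\section{Estimates and convergence of potentials}\label{s2}
We write $dd^c=\sqrt{-1}\partial\bar\partial$ and identify objects on $Y$ with their pullbacks. For a real $(1,1)$-form $\alpha$ and a real vector $\xi$, put $\alpha[\xi]=\alpha(\xi,J\xi)$, so that $|\xi|_\omega^2=\omega[\xi]$. Put $\Gamma(v)=2\sqrt{-1}\partial v\wedge\bar\partial v$. Then $\Gamma(v)\le\alpha$ means $(\xi v)^2\le\alpha[\xi]$ for all $\xi$. The Riemannian Laplacian is $\Delta=2\Delta_\omega$, where $\Delta_\omega=\tr_\omega dd^c$.

Let $\chi$ be the multiple of the Fubini-Study form on $Y$ representing $2\pi c_1(K_X)$, and let $\Omega$ be a volume form on $X$ with $dd^c\log\Omega=\chi$. Put $\e=1/t$ and $\eta_\e=(1+\e)\omega(t)$. Then \eqref{cm} reads $Ric(\eta_\e)=-\eta_\e+\e\omega_0$, or
\begin{equation}\label{ma}
\eta_\e=\chi+\e\omega_0+dd^c\varphi_\e,\qquad \eta_\e^n=\e^ke^{\varphi_\e}\Omega .
\end{equation}
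For $y\in Y^\circ$ let $V=\int_{X_y}\omega_0^k$. Write $f_*\Omega=F\chi^m$, and disintegrate $\Omega=F\chi^m\wedge\mu_y$ with probability measures $\mu_y$ on the fibers. The Ricci-flat metric $\omega_y\in[\omega_0|_{X_y}]$ satisfies $\omega_y^k=V\mu_y$. The limit metric is given by
\begin{equation}\label{lim}
\chi_\infty=\chi+dd^c\varphi_\infty,\qquad \tbinom nkV\chi_\infty^m=e^{\varphi_\infty}F\chi^m .
\end{equation}
Throughout, $\e$ is small, $C$ and $c$ are positive constants independent of $\e$ and $y$, and
\[
L=\log(1/\e),\qquad \delta=\e L^2,\qquad \psi=\varphi_\e-\varphi_\infty .
\]
We use the following known results.

\begin{thm}\label{known}
\begin{itemize}
\item[(a)] \emph{(\cite{DP,EGZ,FGS}; see \cite[Section 2]{STZ}.)} $|\varphi_\e|\le C$, $\eta_\e\ge c\chi$ and $\diam(X,\eta_\e)\le C$.
\item[(b)] \emph{(\cite{Sz}; see \cite[Theorem 2.1]{LeTZ}.)} The completion $(Y,d_\infty)$ is homeomorphic to $Y$ and is a noncollapsed $RCD(-1,2m)$ space. In particular, its balls of radius $r\le1$ have volume comparable to $r^{2m}$.
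\item[(c)] \emph{(\cite[Theorem 3.1]{LeTZ}.)} $\varphi_\infty$ is H\"older continuous on $(Y,\chi)$, and hence on $(X,\omega_0)$.
\end{itemize}
\end{thm}

By (a), the distance $d_\e$ of $\eta_\e$ differs from $d_{\omega(t)}$ by $O(\e)$, so we work with $\eta_\e$.

We also need standard estimates on a compact K\"ahler manifold $(M^n,\omega)$ with $Ric\ge-\omega$ and diameter at most $K$. Let $\nu$ be its volume measure, normalized to have mass one. Let $P_s=e^{s\Delta}$, with kernel $p_s$ relative to $\nu$. For $0<s<s'\le1$, with constants depending only on $n$ and $K$, we have \cite{LY,BGL}
\begin{gather}
\nu(B(x,\sqrt s))\ge cs^n,\quad p_s\le Cs^{-n},\quad \int\frac{|\nabla p_s|^2}{p_s}d\nu\le\frac Cs,\quad\int d(x,\cdot)p_s(x,\cdot)d\nu\le C\sqrt s,\label{h1}\\
|\nabla P_su|\le e^sP_s|\nabla u|,\label{h2}\\
P_su(x')\le C(s'/s)^{2n}\exp\Big(\frac{d(x,x')^2}{4(s'-s)}\Big)P_{s'}u(x)\qquad(u\ge0).\label{h3}
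\end{gather}
The last is the Li-Yau Harnack inequality with parameter $1+s'-s$. For $u\ge0$ on a ball $B(x,2r)$ with $r\le1$, and $a\ge0$, we have the mean value inequalities \cite{SC}
\begin{equation}\label{mv}
u(x)\le C\fint_{B(x,r)}u\quad\text{if }\Delta u\ge-Cu,\qquad \fint_{B(x,r)}u\le C(u(x)+ar^2)\quad\text{if }\Delta u\le a .
\end{equation}

Choose polynomials $s_i$ of equal degree cutting out $Y\setminus Y^\circ$, scaled so that $\ell:=-\log\sum|s_i|_{FS}^2\ge1$. Then $dd^c\ell\le C\chi$, and $e^{c\ell}$ is integrable on $X$. The \L ojasiewicz inequality gives $e^{-C\ell}\omega_0^n\le\chi^m\wedge\omega_0^k\le C\omega_0^n$. So the $m$ nonzero singular values of $df$ lie in $[e^{-C\ell},C]$. Therefore
\begin{equation}\label{poly}
|\log F|\le C\ell,\qquad \mu_y\le e^{C\ell}\omega_0^k,\qquad 0\le\beta:=V^{-1}f_*\omega_0^{k+1}\le e^{C\ell}\chi .
\end{equation}
Moreover the second fundamental form of $X_y$ is at most $e^{C\ell}$. Hence the balls of $(X_y,\omega_0)$ of radius at most $r_y:=e^{-C\ell(y)}$ have uniformly bounded geometry after rescaling.

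\begin{lem}\label{osc}
Let $y\in Y^\circ$ and $0<r\le r_y$. Let $h$ be a Lipschitz function on $X_y$ with $\Gamma(h)\le S$, where $S$ is a smooth closed form in $[\omega_0|_{X_y}]$. Suppose that $h\le t_-$ on at least half of some $r$-ball of $(X_y,\omega_0)$, and $h\ge t_+$ on at least half of another. Then $t_+-t_-\le C\sqrt{\log(1/r)}$.
\end{lem}

\begin{proof}
Assume $t_+>t_-$, and divide $[t_-,t_+]$ into $N$ intervals of length $2a$. One of them, $(t_0-a,t_0+a)$, has preimage of $\omega_0^k$-measure at most $V/N$. Consider the centers of the $r$-balls on at least half of which $h\le t_0$, and the centers of those on at least half of which $h\ge t_0$. These two sets are closed and nonempty, and they cover the connected manifold $X_y$. So $t_0$ is a median of $h$ on some ball $B=B(x,r)$.

Cutting off $c\log(|z|^2+r^2)$ in a fixed chart of $X$ centered at $x$ gives a function $u$ with $|u|\le C\log(1/r)$, such that $\omega_r:=\omega_0+dd^cu$ is K\"ahler and $\omega_r\ge cr^{-2}\omega_0$ on $B$. Put $\Xi=\sum_{j=0}^{k-1}\omega_r^j\wedge\omega_0^{k-1-j}$. By Stokes' theorem on $X_y$,
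\[
\int\Gamma(h)\wedge\Xi\le kV,\qquad\int\Gamma(u)\wedge\Xi=-2\int u(\omega_r^k-\omega_0^k)\le C\log(1/r).
\]
The first bound gives $r^2\fint_B|\nabla h|^2\le C$. Hence $\fint_B|h-t_0|\le C$ by the Poincar\'e inequality. For $\tilde h=(1-|h-t_0|/a)_+$, integration by parts and Cauchy-Schwarz now give
\[
c\Big(1-\frac Ca\Big)\le\int\tilde h\,\omega_r^k=\int\tilde h\,\omega_0^k+\int\tilde h\,dd^cu\wedge\Xi\le\frac VN+\frac{C\sqrt{\log(1/r)}}a .
\]
Fixing $N$ with $V/N\le c/2$, we obtain $a\le C\sqrt{\log(1/r)}$.
\end{proof}

Applying the lemma to a distance function, with $r=e^{-C\Lambda}$, shows that a K\"ahler metric $S\in[\omega_0|_{X_y}]$ satisfies
\begin{equation}\label{fd}
\diam(X_y,S)\le C\sqrt\Lambda\qquad\text{if }S\le e^\Lambda\omega_0\text{ and }\Lambda\ge\ell(y).
\end{equation}

Write $\omega_y=\omega_0|_{X_y}+dd^c\rho$, normalized by $\sum_{j=0}^k\int_{X_y}\rho\,\omega_y^j\wedge\omega_0^{k-j}=0$. Then $\rho$ is smooth on $X^\circ$, and $\omega_{SF}:=\omega_0+dd^c\rho$ satisfies $f_*\omega_{SF}^{k+1}=V\beta$.

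\begin{lem}\label{CY}
We have $|\rho|\le C\ell$ and $\diam(X_y,\omega_y)^2\le C\ell(y)$. If a function $u$ on $X_y$ satisfies $\Delta_{\omega_y}u\le a$ for a constant $a$, then $a\ge0$ and
\begin{equation}\label{green}
\inf u\ge\int u\,d\mu_y-Ca\ell(y).
\end{equation}
\end{lem}

\begin{proof}
Fix $y$, replace $\rho$ by $\rho-\inf_{X_y}\rho$, and let $M=\sup_{X_y}\rho$. The Chern-Lu inequality for the inclusion $(X_y,\omega_y)\to(X,\omega_0)$ gives $\Delta_{\omega_y}\log\tr_{\omega_y}\omega_0\ge-C\tr_{\omega_y}\omega_0$, with $C$ independent of $y$. Since $\Delta_{\omega_y}\rho=k-\tr_{\omega_y}\omega_0$, the maximum principle yields $\tr_{\omega_y}\omega_0\le Ce^{C\rho}$. With \eqref{poly}, we get for a uniform $A\ge1$
\begin{equation}\label{c2}
\omega_y\le e^{C\ell+A\rho}\omega_0 .
\end{equation}
Hence the nonnegative functions $1-e^{-A\rho}$ and $1-e^{\rho-M}$ both have $\omega_0$-Laplacian at most $e^{C\ell}$ on $X_y$, and each vanishes somewhere. Apply the second inequality in \eqref{mv} at their zeros, with $r=e^{-C\ell}$ and $C$ large. We find that $\rho\le1$ on half of one $r$-ball and $\rho\ge M-1$ on half of another. Also
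\[
\Gamma\big(\rho/\sqrt{2M}\big)\le\omega_0+dd^c\big(\rho^2/2M\big).
\]
Lemma \ref{osc} gives $M-2\le C\sqrt{M\ell}$, so $M\le C\ell$. The diameter bound follows from \eqref{c2} and \eqref{fd}.

Finally let $\Delta_{\omega_y}u\le a$, so that $a\ge0$ by integration. Since $\omega_y$ is Ricci-flat, its heat kernel relative to $\mu_y$ is at least $c$ at time $s=\diam(X_y,\omega_y)^2$ \cite{LY}. Thus $u+2as\ge P_su\ge\inf u+c(\int u\,d\mu_y-\inf u)$. Evaluating at a minimum point gives \eqref{green}.
\end{proof}

On $Y^\circ$ we have $Ric(\chi)\le C\chi$, since $Y^\circ$ is a submanifold of projective space. Hence
\[
\omega_{WP}=\chi+Ric(\chi)-dd^c\log F\le\alpha:=C\chi-dd^c\log F .
\]
The next argument, which combines Schumacher's formula \cite{Sch} with a bound for the Green kernel, is due to Braun, Choi and Schumacher \cite{BCS}.

\begin{lem}\label{SF}
On $X^\circ$ we have $\alpha\ge0$ and $\omega_{SF}+C\ell\alpha\ge0$.
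\end{lem}

\begin{proof}
Restrict the family to a disc in $Y^\circ$ with coordinate $z$. Let $\Phi$ be a local potential of $\omega_{SF}$, and let $a,b$ index fiber coordinates. The value of $\omega_{SF}$ on the $\omega_{SF}$-horizontal lift of $\partial_z$ is $u=\Phi_{z\bar z}-\Phi^{a\bar b}\Phi_{z\bar b}\Phi_{a\bar z}$. At a given point choose coordinates with $\Phi_{a\bar b}=\delta_{ab}$ and $\Phi_{z\bar b}=0$. There
\[
\Delta_{\omega_y}u=\sum_a\Phi_{z\bar za\bar a}-\sum_{a,b}\big(|\Phi_{za\bar b}|^2+|\Phi_{z\bar a\bar b}|^2\big)\le(\log\det\Phi_{a\bar b})_{z\bar z}=(\omega_{WP})_{z\bar z}\le\alpha_{z\bar z},
\]
where the last equality holds because $\omega_y^k=V\Omega/(F\chi^m)$. Since $\int u\,d\mu_y=\beta_{z\bar z}/(k+1)\ge0$, Lemma \ref{CY} gives $\alpha_{z\bar z}\ge0$ and $u\ge-C\ell\alpha_{z\bar z}$.
\end{proof}

\begin{lem}\label{beta}
There is $b\in C^\infty(Y^\circ)$ with $-C\ell\le b\le0$ and $\beta\le C\chi+dd^cb$.
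\end{lem}

\begin{proof}
Take a projective resolution $\tilde Y\to Y$ that is an isomorphism over $Y^\circ$. It has a K\"ahler form equal to $\tilde\omega=C\chi+dd^cb_1$ on $Y^\circ$, where $b_1=\log|s_E|^2$ for an effective exceptional divisor $E$. We may assume $-C\ell\le b_1\le0$.

Pushing $\omega_0^{k+1}$ forward from a resolution of $X\dashrightarrow\tilde Y$ extends $\beta$ to a closed positive current on $\tilde Y$. Write it as $\beta_0+dd^cb_2$ with $\beta_0$ smooth and $b_2\le0$ quasi-plurisubharmonic. For $y\in Y^\circ$, let $B\subset\tilde Y$ be a coordinate ball about $y$ of radius $e^{-C\ell(y)}$, with $C$ large. By \eqref{poly}, $b_2(y)\ge\fint_Bb_2-C$. Since $e^{-cb_2}$ is integrable, Jensen's inequality gives $\fint_Bb_2\ge-C\ell(y)$. Take $b=Cb_1+b_2$.
\end{proof}

For $x\in X_y\subset X^\circ$, let $H$ be the Hermitian form on $T_yY$ given by $H[\xi]=\min\{\eta_\e[\zeta]:\zeta\in T_xX,\ f_*\zeta=\xi\}$. Define $g>0$ by $\eta_\e^k|_{X_y}=\e^kVg\mu_y$. By \eqref{ma} and \eqref{lim},
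\begin{equation}\label{H}
H^m=e^\psi g^{-1}\chi_\infty^m,\qquad\int g\,d\mu_y=1 .
\end{equation}
The following is part (1) of Theorem \ref{main}.

\begin{prop}\label{C0}
$\sup_X|\psi|\le C\delta$.
\end{prop}

\begin{proof}
Let $R=NL$, with $N$ a large fixed number. The set $\{\ell>R\}$ has $\Omega$-measure at most $C\e^{cN}$. We first claim that
\begin{equation}\label{good}
\sup_X(\pm\psi)\le\sup_{\{\ell\le R\}}(\pm\psi)+C\e .
\end{equation}
The function $-\psi$ is $\eta_\e$-plurisubharmonic. So $-\psi\le P_\e(-\psi)+2n\e$ for the heat semigroup of $\eta_\e$, and \eqref{h1} gives the claim for $-\psi$. For $\psi$, let $a$ be the H\"older exponent of $\varphi_\infty$ on $X$, and let $B$ be a coordinate ball of radius $\e^{1/a}$ about $x$. Since $dd^c\varphi_\e\ge-C\omega_0$, we have $\psi(x)\le\fint_B\psi+C\e$. For large $N$, the set $\{\ell>R\}$ contributes at most $C\e$ to this average. This proves \eqref{good}.

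Let $U=\{\ell\le2R\}\subset Y^\circ$. By Lemma \ref{SF}, the closed form $\Theta=\omega_{SF}+C_1R\alpha$ is semipositive over $U$ for a suitable $C_1$. Put $S=V^{-1}f_*(\eta_\e\wedge\Theta^k)$. From $\eta_\e=\chi+\e\omega_{SF}+dd^c(\varphi_\e-\e\rho)$ we compute
\[
S=\chi+\e\beta+k\e C_1R\alpha+dd^c\int(\varphi_\e-\e\rho)d\mu_y .
\]
By \eqref{poly} and Lemmas \ref{CY} and \ref{beta}, there are a number $0<A\le CL$ and smooth functions $\hat\rho$ and $\tau$ such that, over $U$,
\begin{align}
\Theta&\le\omega_0+A\chi+dd^c\hat\rho,&|\hat\rho|&\le CL^2,\label{Th}\\
S&\le(1+\e A)\chi+dd^c\tau,&\Big|\tau-\int\varphi_\e d\mu_y\Big|&\le C\delta.\label{S}
\end{align}
Since $\Delta_{\omega_y}(\e\rho-\varphi_\e)\le k\e$, inequality \eqref{green} gives
\begin{equation}\label{supf}
\sup_{X_y}\psi\le\int\psi\,d\mu_y+C\delta\qquad(y\in U).
\end{equation}
Split tangent vectors into vertical and $\Theta$-horizontal parts. Then $S[\xi]$ is the $\mu_y$-average of $\eta_\e$ on the $\Theta$-horizontal lift of $\xi$, plus a term that is nonnegative because $\Theta\ge0$. Hence $S\ge\int H\,d\mu_y$. Concavity of $\log\det$, \eqref{H} and Jensen's inequality give
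\begin{equation}\label{detS}
\log\frac{S^m}{\chi_\infty^m}\ge\int(\psi-\log g)d\mu_y\ge\int\psi\,d\mu_y .
\end{equation}

Fix $C_2$ with $dd^c\ell\le C_2\chi$. Let $A_1=C_3L$ and $A_2=A+C_2A_1$, and consider
\begin{align*}
Q_-&=(1-\e A_2)\varphi_\infty+\e\hat\rho-\varphi_\e-\e A_1\ell&&\text{on }f^{-1}(U),\\
Q_+&=\tau-(1+\e A_2)\varphi_\infty-\e A_1\ell&&\text{on }U.
\end{align*}
Up to errors $C(\delta+\e A_1)$, these equal $-\psi-\e A_1\ell$ and $\sup_{X_y}\psi-\e A_1\ell$ respectively. The term $-\e A_1\ell$ is smaller on $\{\ell=2R\}$ than on $\{\ell\le R\}$ by at least $C_3N\delta$. So by \eqref{good}, if $C_3$ is fixed large and $\e$ is small, both functions attain their maxima where $\ell<2R$.

At a maximum of $Q_-$, \eqref{Th} gives $\eta_\e\ge(1-\e A_2)\chi_\infty+\e\Theta$. Thus
\[
\e^ke^{\varphi_\e}\Omega\ge\tbinom nk(1-\e A_2)^m\e^k\chi_\infty^m\wedge\Theta^k=(1-\e A_2)^m\e^ke^{\varphi_\infty}\Omega,
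\]
and $-\psi\le C\delta$ at that point. At a maximum of $Q_+$, \eqref{S} gives $S\le(1+\e A_2)\chi_\infty$. So $\sup_{X_y}\psi\le C\delta$ there, by \eqref{detS} and \eqref{supf}. Hence $Q_\pm\le C\delta$ everywhere, which gives $|\psi|\le C\delta$ on $\{\ell\le R\}$. Now use \eqref{good}.
\end{proof}

\begin{cor}\label{eq}
We have $e^{-CL^2}\omega_0\le\eta_\e\le e^{CL^2}\omega_0$ on $X$. If $\ell(y)\le L^2$, then $\diam(X_y,\eta_\e)\le C\sqrt\delta$.
\end{cor}

\begin{proof}
The function $u=(\varphi_\e-\varphi_{\e/2})/\e$ satisfies $|u|\le CL^2$ and $\Delta_{\eta_\e}u\le n/\e-\frac12\tr_{\eta_\e}\omega_0$. The Chern-Lu inequality and the maximum principle, applied to $\log\tr_{\eta_\e}\omega_0-Cu$, give the lower bound for $\eta_\e$. The upper bound then follows from \eqref{ma}. For the diameter, apply \eqref{fd} to $\eta_\e/\e$.
\end{proof}

\section{Distance bounds and Gromov-Hausdorff convergence}\label{s3}
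In the next two statements, $(M^n,\omega)$ is any compact K\"ahler manifold with $Ric\ge-\omega$ and diameter at most $K$, and $\delta>0$ is any small number. Integrals are taken with respect to $\nu$. Constants depend only on $n$, $K$ and the exponent $a$ below. In particular, no lower bound on the volume is assumed.

\begin{lem}\label{point}
Let $v\in W^{1,2}(M)$ satisfy $|\nabla v|^2\le K+\Delta\phi$ in the sense of distributions, where $|\phi|\le K\delta$. Suppose that $|v(x)-v(x')|\le e^\Lambda d(x,x')^a$ for all $x,x'$, where $0<a\le1$ and $\Lambda\ge\log(1/\delta)$. Then $|v-P_\delta v|\le C\sqrt{\delta\Lambda}$.
\end{lem}

\begin{proof}
The first hypothesis gives $\int_0^\delta P_s|\nabla v|^2ds\le C\delta$. By \eqref{h1},
\[
|\partial_sP_sv|=\Big|\int\langle\nabla p_s,\nabla v\rangle\Big|\le Cs^{-1/2}(P_s|\nabla v|^2)^{1/2}.
\]
For $s_0=e^{-C\Lambda}$, Cauchy-Schwarz gives $|P_\delta v-P_{s_0}v|\le C\sqrt{\delta\Lambda}$. Finally, $|P_{s_0}v-v|\le Ce^\Lambda s_0^{a/2}\le C\delta$ by \eqref{h1}.
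\end{proof}

\begin{prop}\label{key}
Let $\phi$ be $\omega$-plurisubharmonic with $|\phi|\le K\delta$, and let $v\in W^{1,2}(M)$ with $\int|\nabla v|^2\le K$. Suppose that $\Gamma(v)\le\omega+dd^c\phi$ on an open set $U$ with $\nu(M\setminus U)\le\delta^{2n+2}$. Then for all $x,x'\in M$,
\[
P_\delta v(x')-P_\delta v(x)\le d(x,x')+C\sqrt\delta\log(1/\delta).
\]
\end{prop}

\begin{proof}
Taking traces gives $1_U|\nabla v|^2\le2n+\Delta\phi$. Hence
\begin{equation}\label{kato}
\int_0^{2\delta}P_s(1_U|\nabla v|)ds\le C\delta,\qquad\int_{M\setminus U}|\nabla v|\le C\delta^{n+1}.
\end{equation}
By \eqref{h3}, $P_\delta u\le CP_su$ for $u\ge0$ and $s\in[\delta,2\delta]$. So \eqref{h1}, \eqref{h2} and \eqref{kato} show that $w=P_\delta v$ satisfies $|\nabla w|\le C$.

Put $d=d(x,x')>0$, $\Lambda=\delta^{-1/2}$ and $s_1=\delta+d/(2\Lambda)$. For $s\in[0,s_1]$ define
\[
A=\log P_se^{-\Lambda w},\quad B=\log P_{s_1-s}e^{\Lambda w},\quad Z=\int e^{A+B},\quad\m=Z^{-1}e^{A+B},\quad\xi=\nabla(B-A).
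\]
The number $Z$ is independent of $s$, and $\m=\m_s$ is a probability density with $\partial_s\m=-\Div(\m\xi)$. By \eqref{h2} and \eqref{h1},
\begin{equation}\label{grad}
|\nabla A|+|\nabla B|\le C\Lambda,\qquad\m\le C\delta^{-n}.
\end{equation}

\emph{Step 1: a lower bound for $Z$.} We have $P_\delta e^{\Lambda w}(x')\ge e^{\Lambda w(x')-C}$ by Jensen's inequality and \eqref{h1}. Apply \eqref{h3} between the times $\delta$ and $s_1$ to bound $B(x,0)$ from below, and then use $\m_0(x)\le C\delta^{-n}$. This gives
\begin{equation}\label{Zlow}
\log Z\ge\Lambda(w(x')-w(x))-\tfrac12\Lambda d-C\log(1/\delta).
\end{equation}

\emph{Step 2: an upper bound for $Z$.} Integration by parts gives
\[
\frac d{ds}\int(B-A)\m=\int(|\nabla A|^2+|\nabla B|^2)\m\ge\frac12\int|\xi|^2\m .
\]
The function $B-A$ equals $2\Lambda w+\log(Z\m)$ at $s=0$, and $2\Lambda w-\log(Z\m)$ at $s=s_1$. Since $\int\m\log\m\ge0$, it follows that
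\begin{equation}\label{Zup}
\log Z\le\Lambda\int w(\m_{s_1}-\m_0)-\frac14\int_0^{s_1}\!\!\int|\xi|^2\m .
\end{equation}
By \eqref{h2} and \eqref{grad}, $|\nabla P_\sigma\m|\le C\Lambda P_\sigma\m$ for $\sigma\le\delta$. With \eqref{kato} we obtain
\[
\Big|\int(v-w)\m\Big|=\Big|\int_0^\delta\!\!\int\langle\nabla v,\nabla P_\sigma\m\rangle\,d\sigma\Big|\le C\Lambda\delta .
\]
So replacing $w$ by $v$ in \eqref{Zup} costs only a constant. Next, $\int v(\m_{s_1}-\m_0)=\int_0^{s_1}\!\int(\xi v)\m$. On $U$ we use
\[
\Lambda\,\xi v\le\Lambda^2+\tfrac14(\xi v)^2\le\Lambda^2+\tfrac14(\omega+dd^c\phi)[\xi],
\]
and off $U$ we use \eqref{kato} and \eqref{grad}. Since $\omega+dd^c\phi\ge0$ on all of $M$ and $\Lambda^2s_1=1+\frac12\Lambda d$, we arrive at
\begin{equation}\label{Zup2}
\log Z\le\tfrac12\Lambda d+C+\frac14\int_0^{s_1}I(s)ds,\qquad I(s):=\int(dd^c\phi)[\xi]\,\m .
\end{equation}
In view of \eqref{Zlow}, it remains to show that $\int_0^{s_1}I\le C\log(1/\delta)$.

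\emph{Step 3: $|I|\le Ch$, where $h^2=\int(|\nabla^2A|^2+|\nabla^2B|^2)\m$.} We use only $|\phi|\le K\delta$ and $\Delta\phi\ge-2n$. These are preserved by the heat flow, so we may assume $\phi$ is smooth. Let $G=\log\m$. Then
\[
\int|\nabla\phi|^2\m=-\int(\phi+K\delta)\big(\Delta\phi+\langle\nabla\phi,\nabla G\rangle\big)\m\le C\delta+C\sqrt\delta\Big(\int|\nabla\phi|^2\m\Big)^{1/2},
\]
so $\int|\nabla\phi|^2\m\le C\delta$. Also $\int|\nabla G|^2\m=-\int(\Delta G)\m\le Ch$. Now $2(dd^c\phi)[\xi]=\nabla^2\phi(\xi,\xi)+\nabla^2\phi(J\xi,J\xi)$. For $\zeta=\xi$ or $J\xi$,
\[
\int\nabla^2\phi(\zeta,\zeta)\m=-\int\big\langle\nabla\phi,\nabla_\zeta\zeta+(\Div\zeta)\zeta\big\rangle\m+\int\phi\,\Div\big((\zeta G)\m\zeta\big).
\]
As $J$ is parallel, $|\nabla\zeta|\le|\nabla^2A|+|\nabla^2B|$. By \eqref{grad}, the first term is at most $C\sqrt\delta\Lambda h=Ch$ in absolute value. The second is at most $C\delta\Lambda^2(h+\int|\nabla G|^2\m)\le Ch$.

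\emph{Step 4: $\int_0^{s_1}h\le C\log(1/\delta)$.} Let
\[
q=\int(|\nabla A|^2-|\nabla B|^2)\m=\int\Delta(B-A)\,\m .
\]
Then $|q|\le C\min(\Lambda^2,h)$. Bochner's formula gives
\[
(\partial_s-\Delta)(e^A|\nabla A|^2)=-2e^A\big(|\nabla^2A|^2+Ric(\nabla A,\nabla A)\big),
\]
and the same identity holds for $B$ with time reversed. Integrating these against $e^B$ and $e^A$ respectively gives $q'\le-2h^2+C\Lambda^2$. Multiply by $\gamma(s)=\delta+\min(s,s_1-s)$ and integrate by parts. Since $\delta\Lambda^2=1$ and $\Lambda s_1\le C$, we get $\int\gamma h^2\le C+C\int h$. Therefore
\[
\Big(\int h\Big)^2\le\int\gamma^{-1}\int\gamma h^2\le C\log(1/\delta)\Big(1+\int h\Big),
\]
which completes the proof.
\end{proof}

We return to $X$, with $\delta=\e L^2$.

\begin{lem}\label{lower}
$d_\infty(f(x),f(x'))\le d_\e(x,x')+C\sqrt\delta L$ for all $x,x'\in X$.
\end{lem}

\begin{proof}
The function $v=d_\infty(f(x),f(\cdot))$ is continuous on $X$. On $X^\circ$ it satisfies
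\[
\Gamma(v)\le\chi_\infty\le\chi_\infty+\e\omega_0=\eta_\e-dd^c\psi .
\]
So $\int_{X^\circ}|\nabla v|^2d\nu\le n$. Proper analytic subsets have zero capacity, hence $v\in W^{1,2}(X)$.

As in Li's argument \cite{Li}, test $\Gamma(v)\le\chi+dd^c\varphi_\infty$ against a cutoff function and use Theorem \ref{known}(c). This gives $\int_{B_r}|\nabla v|_{\omega_0}^2\omega_0^n\le Cr^{2n-2+2a}$ on all $\omega_0$-balls, for some $a>0$. By Morrey's lemma, $v$ is $a$-H\"older for $\omega_0$. By Corollary \ref{eq}, it is $a$-H\"older for $\eta_\e$ with constant $e^{CL^2}$. In view of Proposition \ref{C0}, we can now apply Lemma \ref{point} and Proposition \ref{key} on $(X,\eta_\e)$.
\end{proof}

For the opposite inequality we use the K\"ahler form
\[
T_\e=\frac{f_*\eta_\e^{k+1}}{(k+1)\e^kV}=\int Hg\,d\mu_y
\]
on $Y^\circ$. Expanding $\eta_\e^{k+1}$ gives
\begin{equation}\label{T}
T_\e=\chi+\frac{\e\beta}{k+1}+dd^c\tilde\varphi,\qquad\tilde\varphi=\frac1{(k+1)\e^kV}\sum_{j=0}^k\int_{X_y}\varphi_\e\,\eta_\e^j\wedge(\e\omega_0)^{k-j}.
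\end{equation}
Here $\tilde\varphi$ is a fiber average of $\varphi_\e$, so $|\tilde\varphi-\varphi_\infty|\le C\delta$. In particular, $T_\e\to\chi_\infty$ as currents on $Y^\circ$.

Since $\eta_\e$ is closed, transport along $\eta_\e$-horizontal lifts preserves the measures $g\mu_y$. This has two consequences.
\begin{itemize}
\item[(T1)] If $u$ is $1$-Lipschitz for $\eta_\e$, then $\bar u(y):=\int ug\,d\mu_y$ is locally Lipschitz on $Y^\circ$ and $\Gamma(\bar u)\le T_\e$.
\item[(T2)] The mean energy of the horizontal lifts of a path $\gamma:[0,1]\to Y^\circ$ is $\int_0^1T_\e[\dot\gamma]$. So some lift has length at most $(\int_0^1T_\e[\dot\gamma])^{1/2}$.
\end{itemize}

\begin{lem}\label{half}
$d_\e\le d_{\e/2}+C\sqrt\delta L$ on $X\times X$.
\end{lem}

\begin{proof}
Let $u=d_\e(x,\cdot)$, and let $P_s$ and $\nu$ belong to $\eta_{\e/2}$. We have
\[
\Gamma(u)\le\eta_\e\le\eta_\e+\chi_\infty=2\eta_{\e/2}+dd^c(\varphi_\e+\varphi_\infty-2\varphi_{\e/2}).
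\]
So Proposition \ref{C0}, Corollary \ref{eq} and Lemma \ref{point} give $|u-P_\delta u|\le C\sqrt\delta L$.

Let $U=\{\ell<NL\}$, with $N$ fixed so large that $\nu(X\setminus U)\le\delta^{2n+2}$. On $U$ we have $|u-\bar u|\le C\sqrt\delta$ by Corollary \ref{eq}. Hence $|P_\delta u-P_\delta\bar u|\le C\sqrt\delta$ by \eqref{h1}.

By (T1), \eqref{T} and Lemma \ref{beta}, the function $v=(1+C\e)^{-1/2}\bar u$ satisfies on $X^\circ$
\[
\Gamma(v)\le\eta_{\e/2}+dd^c\phi',\qquad\phi':=\frac{\tilde\varphi+\e b/(k+1)}{1+C\e}-\varphi_{\e/2}.
\]
Moreover $-C\delta-C\e\ell\le\phi'\le C\delta$. Thus $\phi'$ extends to an $\eta_{\e/2}$-plurisubharmonic function on $X$. It follows that $\int|\nabla v|^2d\nu\le n$, and $v\in W^{1,2}(X)$ because $v$ is bounded. For a large constant $C'$, the function $\phi=\max(\phi',-C'\delta)$ equals $\phi'$ on $U$. Proposition \ref{key} gives $P_\delta v(x')-P_\delta v(x)\le d_{\e/2}(x,x')+C\sqrt\delta L$. Since $|u-P_\delta v|\le C\sqrt\delta L$, the lemma follows.
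\end{proof}

\begin{proof}[Proof of parts (2) and (3) of Theorem \ref{main}]
Note that $\sqrt\delta L=\sqrt\e L^2$. Summing Lemma \ref{half} gives
\begin{equation}\label{tel}
d_\e\le d_{\e'}+C\sqrt\e L^2\qquad\text{for all }\e'=2^{-j}\e .
\end{equation}
Let $\gamma:[0,1]\to Y^\circ$ be a smooth path of constant $\chi_\infty$-speed. Extend it to a compactly supported isotopy $\Phi_s$ of $Y^\circ$ with $\Phi_s(\gamma(0))=\gamma(s)$, and put $\gamma_y(s)=\Phi_s(y)$. Let $E(y)$ be the maximum of $d_\e$ on $X_y\times X_{\Phi_1(y)}$. This is a continuous function of $y$. By \eqref{tel}, (T2) and Corollary \ref{eq},
\[
E(y)\le\Big(\int_0^1T_{\e'}[\dot\gamma_y]\Big)^{1/2}+C\sqrt\e L^2+o(1)\qquad\text{as }\e'\to0,
\]
locally uniformly in $y$. Average this against a smooth probability density supported near $\gamma(0)$, and use Cauchy-Schwarz. The averaged energy is the pairing of $T_{\e'}$ with a fixed test form, so it converges to the averaged $\chi_\infty$-energy. Now shrink the support. We find that $E(\gamma(0))$ is at most the length of $\gamma$ plus $C\sqrt\e L^2$. Hence
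\[
d_\e(x,x')\le d_\infty(f(x),f(x'))+C\sqrt\e L^2
\]
on $X^\circ$, and on $X$ by continuity. With Lemma \ref{lower}, this proves (2) and the upper bound in (3).

For the lower bound, let $4D(t)<\kappa\le1$. By Bishop's inequality, $\kappa$-balls in $(X,\omega(t))$ have volume at most $C\kappa^{2n}$. The total volume is at least $c\e^k$, so $X$ contains at least $c\e^k\kappa^{-2n}$ points that are $\kappa$-separated. They give as many $\kappa/2$-separated points in $Y$. By Theorem \ref{known}(b), there are at most $C\kappa^{-2m}$ of those. Hence $\kappa\ge c\sqrt\e$.
\end{proof}

\section{The sharp rate in Kodaira dimension one}\label{s4}
From now on $m=1$, so $Y$ is a smooth curve. Let $r=\min\{1,d_\infty(\cdot,Y\setminus Y^\circ)\}$, and let $z$ be a coordinate centered at a critical value.

On a log resolution of the singular fiber, $z$ is locally a monomial $\prod w_i^{a_i}$, and $\Omega$ is a positive smooth volume form times the squared modulus of a monomial. Integration over the fibers gives the standard estimate (see \cite{BJ,Zh})
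\[
F\asymp F_0(|z|),\qquad F_0(a)=a^{-2q}|\log a|^j,\qquad0\le q<1,\quad j\ge0 .
\]
Thus $F_0$ is nonincreasing, $\chi_\infty\asymp F_0(|z|)\sqrt{-1}dz\wedge d\bar z$ and $r\asymp|z|\sqrt{F_0(|z|)}$.

Patching the fields $a_i^{-1}w_i\partial_{w_i}$ gives a smooth lift of $z\partial_z$ whose divergence with respect to $\Omega$ is smooth. Differentiating under the fiber integral, we get $|zF_z|+|z|^2|F_{z\bar z}|\le CF$. Since $Ric(\chi_\infty)\le\alpha$, it follows that
\begin{equation}\label{curv}
Ric(\chi_\infty)\le Cr^{-2}\chi_\infty\qquad\text{on }Y^\circ .
\end{equation}

Let $\varrho$ be the maximum of $\sqrt\e$ and the $d_\e$-diameters of all fibers. By Theorem \ref{main}, $\varrho\to0$. Let $\lambda=\tr_{\eta_\e}\chi_\infty$. By \eqref{H}, $\lambda=ge^{-\psi}$ and $T_\e=(\int e^\psi d\mu_y)\chi_\infty$. Proposition \ref{C0} then shows that the $\nu$-average of $\lambda$ over any open union of fibers is at most $\lambda_0:=1+C\delta$, and that $T_\e\le\lambda_0\chi_\infty$. By (T2),
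\begin{equation}\label{up}
d_\e(x,x')\le d_\infty(f(x),f(x'))+C\varrho .
\end{equation}
Balls $B(x,\cdot)$ in $X$ refer to $d_\e$. Put $B_x=B(x,\varrho)$ and $\hat B_x=f^{-1}(f(B_x))$. Then $B_x\subset\hat B_x\subset B(x,2\varrho)$, so these three sets have comparable volumes.

\begin{lem}\label{l1}
For each $\theta\in(0,1]$ we have $\lambda\le C_\theta$ on $\{r\ge\theta\varrho\}$.
\end{lem}

\begin{proof}
Away from fixed neighborhoods of the critical values, this follows from $\eta_\e\ge c\chi$. Near a critical value, $G=|\partial z|^2_{\eta_\e}\asymp\lambda/F_0(|z|)$ is bounded and satisfies $\Delta G\ge-CG$. Put $a(x)=\sup_{B_x}|z|$. By \eqref{mv},
\[
G(x)\le C\fint_{\hat B_x}G\le C/F_0(a(x)).
\]
Let $a_1=\sup\{a(x):a(x)\ge2|z(x)|\}$. Since $a(x)\le|z(x)|+C\varrho$, we have $0<a_1\le C\varrho$. For every $x$ we have $a(x)\le\max(2|z(x)|,a_1)$. Hence
\[
G\le C/F_0(\max(|z|,a_1)).
\]
Choose $x$ with $a(x)\ge\max(2|z(x)|,a_1/2)$. On $B_x$ we have $|z|\le a_1$, so
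\[
a_1/4\le a(x)-|z(x)|\le C\varrho F_0(a_1)^{-1/2}.
\]
Thus $a_1\sqrt{F_0(a_1)}\le C\varrho$. Therefore $r\ge\theta\varrho$ implies $|z|\ge c_\theta a_1$, and then $\lambda\le CF_0(|z|)G\le C_\theta$.
\end{proof}

\begin{lem}\label{l2}
$|d_\e(x,x')-d_\infty(f(x),f(x'))|\le C\varrho$ for all $x,x'\in X$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{lam}
\lambda\le\lambda_0+C\varrho^2/r^2\qquad\text{on }\{r\ge\varrho\}.
\end{equation}
Suppose $(\lambda-\lambda_0)r^2/\varrho^2$ attains a positive maximum $M$ on this set at $x$, and let $R$ be a large constant. If $r(x)\le R\varrho$, Lemma \ref{l1} gives $M\le CR^2$.

Otherwise put $\kappa=\varrho^2/r(x)^2$. By Lemma \ref{l1}, $|r-r(x)|\le C\varrho$ on $B(x,4\varrho)$. So the nonnegative function $u=\sup_{B(x,4\varrho)}\lambda-\lambda$ satisfies $u(x)\le CM\kappa/R$. The Chern-Lu inequality and \eqref{curv} give $\Delta u\le C/r(x)^2$ on this ball. By \eqref{mv},
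\[
M\kappa=\lambda(x)-\lambda_0\le\fint_{\hat B_x}u\le C(M\kappa/R+\kappa).
\]
For large $R$ this gives $M\le C$, proving \eqref{lam}.

Now let $\gamma$ be a minimizing geodesic from $x$ to $x'$. By \eqref{up}, the part of $\gamma$ in $\{r\le2^i\varrho\}$ has length at most $C2^i\varrho$. For each critical value in turn, delete the part of $\gamma$ between its first and last visits to the corresponding component of $\{r\le\varrho\}$. The endpoints of each deleted part have images at distance at most $2\varrho$. By \eqref{lam}, the image of the rest of $\gamma$ has $\chi_\infty$-length at most
\[
\lambda_0d_\e(x,x')+C\sum_{i\ge0}4^{-i}2^i\varrho\le d_\e(x,x')+C\varrho .
\]
Together with \eqref{up}, this proves the lemma.
\end{proof}

Put $D_\e=\sqrt\e\,\max\big\{1,\sup_{r(y)\ge\e}\diam(X_y,\omega_y)\big\}$. Since $r\ge\e$ implies $\ell\le CL$, Lemma \ref{CY} gives $D_\e\le C\sqrt{\e L}$.

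\begin{lem}\label{l3}
$\varrho\le CD_\e$.
\end{lem}

\begin{proof}
Let $u$ be $1$-Lipschitz for $d_\e$. By (T1), $\bar u$ extends to a $2$-Lipschitz function on $(Y,d_\infty)$. It suffices to prove $|u-\bar u|\le\varrho/4+CD_\e$, since then $\varrho\le\varrho/2+CD_\e$. Fix small constants $\kappa\ll\theta$.

First let $r(x)\ge\theta\varrho$, and put $B=B(x,\kappa\varrho)$. By Lemma \ref{l1}, $f(B)$ lies within distance $C_\theta\kappa\varrho$ of $f(x)$, and $g=\lambda e^\psi\le C_\theta$ over $f(B)$. Since $f^{-1}(f(B))\subset B(x,2\varrho)$, volume comparison gives some $y\in f(B)$ with $\mu_y(B)\ge c_\kappa$. Let $u_y=\int u\,d\mu_y$. The Poincar\'e inequality on the Ricci-flat fiber gives
\[
\int|u-u_y|^2d\mu_y\le C\diam(X_y,\omega_y)^2\int\tr_{\omega_y}\eta_\e\,d\mu_y\le CD_\e^2 .
\]
Hence $|u(x)-u_y|\le\kappa\varrho+C_\kappa D_\e$ and $|\bar u(y)-u_y|\le C_\theta D_\e$. Therefore
\begin{equation}\label{ub}
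|u(x)-\bar u(f(x))|\le C_\theta\kappa\varrho+C_{\theta,\kappa}D_\e .
\end{equation}

Next let $r(x)<\theta\varrho$. By \eqref{up}, $\nu(B(x,C\varrho))\ge c\varrho^2$, and so $\nu(B(x,\varrho/8))\ge c\varrho^2$ by volume comparison. On the other hand, $\nu\{r<\theta\varrho\}\le C\theta^2\varrho^2$. For small $\theta$, the ball $B(x,\varrho/8)$ therefore contains a point $x_1$ with $r(x_1)=\theta\varrho$. Then $d_\infty(f(x),f(x_1))\le2\theta\varrho$. Applying \eqref{ub} at $x_1$ gives
\[
|u(x)-\bar u(f(x))|\le\big(\tfrac18+4\theta+C_\theta\kappa\big)\varrho+C_{\theta,\kappa}D_\e .
\]
Choose first $\theta$ and then $\kappa$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (1) follows from Lemmas \ref{l2} and \ref{l3}.

Let $X$ be a surface. If all smooth fibers are isomorphic, the flat tori $(X_y,\omega_y)$ are isometric. Then $D_\e\le C\sqrt\e$ and $D(t)\le Ct^{-1/2}$. The matching lower bound is in Theorem \ref{main}(3).

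Otherwise the $j$-invariant is a nonconstant meromorphic function on $Y$, so it has a pole at some critical value. Near that value choose $y$ with $r(y)=\e^{1/4}$, and let $W=\{|z-z(y)|<|z(y)|/2\}$. Over $W$, the period of the fiber in the standard fundamental domain has imaginary part at least $cL$. So each flat fiber is foliated by closed geodesics of length at most $CL^{-1/2}$, all in one primitive class of $\pi_1(f^{-1}(W))=\mathbb Z^2$. By Lemma \ref{l1}, $\eta_\e|_{X_{y'}}=\e g\omega_{y'}\le C\e\omega_{y'}$ for $y'\in W$. Hence these loops have $\eta_\e$-length at most $a:=C\sqrt{\e/L}$.

Let $\varrho_1=\sqrt{\e L}$, and let $Q$ be the preimage of the $d_\infty$-ball of radius $\varrho_1$ about $y$. Then $Q$ has volume at least $c\e\varrho_1^2$, and $d_\e$-diameter at most $C\varrho_1$. Let $x\in Q$ and $a\le\kappa\le\varrho_1$. By Lemma \ref{l2}, $B(x,2\kappa)$ is relatively compact in $f^{-1}(W)$.

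Pass to an infinite cyclic cover of $f^{-1}(W)$ whose deck group is generated by the short class. The generator moves each point by at most $a$. So the ball of radius $2\kappa$ about a lift of $x$ contains at least $\kappa/a$ disjoint copies of $B(x,\kappa)$, up to null sets. Bishop's inequality gives $\mathrm{Vol}\,B(x,\kappa)\le Ca\kappa^3$. Therefore $Q$ contains at least
\[
c\,\frac{\e\varrho_1^2}{a\kappa^3}\ge c\Big(\frac{\varrho_1}\kappa\Big)^3
\]
points that are $\kappa$-separated. If $D(t)<\kappa/8$, then some ball of radius $C\varrho_1$ in $Y$ contains as many $\kappa/2$-separated points. By Theorem \ref{known}(b), it contains at most $C(\varrho_1/\kappa)^2$. This is a contradiction for $\kappa=\theta\varrho_1$, with $\theta$ a small constant and $t$ large. Hence $D(t)\ge c(\log t/t)^{1/2}$.
\end{proof}

\begin{rem}\label{last}
By Theorem \ref{main2}(2), no bound of smaller order than $(\log t/t)^{1/2}$ can hold for all $X$. We expect $D(t)\le C(\log t/t)^{1/2}$ for every $m$, but have proved it only for $m=1$. For $m\ge2$, Theorem \ref{main} falls short of this by a factor $(\log t)^{3/2}$. A factor $(\log t)^{1/2}$ of the loss comes from the correction $C_1R\alpha$ in Proposition \ref{C0}, and a factor $\log t$ comes from Section \ref{s3}.
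\end{rem}

\end{document}
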